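\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\bK}{\mathbf K}
\newcommand{\bC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Simplex-Type Inequalities for Intrinsic Volumes]
{On Simplex-Type Inequalities for Intrinsic Volumes\\
and the Campi--Gronchi Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $m$-th intrinsic volume of a convex body in $\RR^n$
is at most $1/(n-m)$ times the sum of the $m$-th intrinsic volumes of
its projections on the coordinate hyperplanes, and we find all cases
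of equality. This proves a conjecture of Campi and Gronchi, which
originates in work of Betke and McMullen from 1983 and was open for
$2\le m\le n-2$. We obtain the bound as a simplex-type inequality that
holds for all mixed volumes. We then deduce a Laplace expansion
inequality for mixed volumes, and Pythagorean inequalities for
projections and sections of every dimension. Finally, we extend the
bound to weighted families of arbitrary subspaces, and for coordinate
subspaces we determine exactly which weights are valid.
\end{abstract}
\maketitle

\section{Introduction}
We give sharp upper bounds for the intrinsic volumes of a convex body
in terms of the intrinsic volumes of its projections. In particular,
we settle a conjecture of Campi and Gronchi~\cite{CG11}, including its
equality cases. We treat these bounds as simplex-type inequalities,
like those that Lerman and
Whitehouse~\cite{LW09} proved for high-dimensional sine functions.

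Loomis and Whitney~\cite{LoWh49} bounded the volume of a body by the
volumes of its projections on the coordinate hyperplanes.
Ball~\cite{Ball91} extended their bound to hyperplanes whose normals
decompose the identity, and Bollob\'as and Thomason~\cite{BT95} to
uniform covers by coordinate subspaces. Betke and
McMullen~\cite{BM83} began the study of the corresponding problem for
the intrinsic volumes $V_m$. Their results give the case $m=n-1$ of
the inequality
\begin{equation}\label{eq:conjecture}
V_m(K)\le\frac1{n-m}\sum_{i=1}^nV_m\big(P_{e_i^\perp}K\big),
\end{equation}
where $K\subseteq\RR^n$ is compact and convex, and $P_L$ is the
orthogonal projection onto $L$. Campi and Gronchi~\cite{CG11}
conjectured it for all $1\le m\le n-1$, with coordinate boxes as the
extremal bodies, and proved it for $m=1$ and for zonoids. Campi,
Gardner and Gronchi~\cite[Section~1]{CGG16} point out that the case
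$m=1$ is an instance of~\cite[Conjecture~3(a)]{BM83}, and they record
the inequality as open for general $K$ and $2\le m\le n-2$. We know of
no later progress on these cases, the first of which is $n=4$, $m=2$.

To see the simplex structure of equation~\eqref{eq:conjecture}, define
for $v_1,\ldots,v_n\in\RR^n$
$$F(v_1,\ldots,v_n)=V_m\Big(\Big\{\sum_{i=1}^n x_iv_i:\ x\in K\Big\}\Big).$$
The conjecture then states that
$$(n-m)\cdot F(e_1,\ldots,e_n)\le
\sum_{i=1}^nF(e_1,\ldots,e_{i-1},0,e_{i+1},\ldots,e_n).$$
That is, $F$ is controlled by the values obtained when one argument at
a time is replaced by a fixed point. This is the pattern of the
simplex inequality of Deza and Rosenberg~\cite{DR00}.

For $J\subseteq[n]=\{1,\ldots,n\}$ we let
$\RR^J=\Sp\{e_j:j\in J\}$ and $P_J=P_{\RR^J}$. Our first theorem
treats coordinate subspaces of any dimension $s$, and the conjecture is
its case $s=n-1$.

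\begin{theorem}\label{thm:intrinsic}
If $1\le m\le s\le n-1$ and $K\subseteq\RR^n$ is a nonempty compact
convex set, then
\begin{equation}\label{eq:intrinsic}
V_m(K)\le\binom{n-m}{s-m}^{-1}\sum_{|J|=s}V_m(P_JK).
\end{equation}
Equality holds if and only if $\dim K<m$, or $K$ lies in a translate
of an $m$-dimensional coordinate subspace, or $K$ is a (possibly
degenerate) coordinate box.
\end{theorem}

The inequality is not special to intrinsic volumes. We write
$V(\bK,\bC)$ for the mixed volume of two tuples of convex sets, and
$V^I$ for the mixed volume computed in $\RR^I$. Linear maps act on
tuples entry by entry.

\begin{theorem}\label{thm:mixed}
If $1\le m\le n-1$, and $\bK=(K_1,\ldots,K_m)$ and
$\bC=(C_1,\ldots,C_{n-m})$ are tuples of nonempty compact convex sets
in $\RR^n$, then
\begin{equation}\label{eq:mixed-simplex}
(n-m)\cdot V(\bK,\bC)\le\sum_{i=1}^nV\big(P_{e_i^\perp}\bK,\bC\big)
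\end{equation}
and
\begin{equation}\label{eq:laplace}
\binom nm\cdot V(\bK,\bC)\le
\sum_{|I|=m}V^I(P_I\bK)\cdot V^{I^c}(P_{I^c}\bC).
\end{equation}
\end{theorem}

For segments, equation~\eqref{eq:laplace} is the Laplace expansion of a
determinant followed by the triangle inequality. For general bodies it
yields Pythagorean inequalities for projections of every dimension
(Corollary~\ref{cor:pyth}), which Firey~\cite{Firey60} proved for
hyperplanes.

We also consider subspaces in arbitrary position. If $E$ is an
$m$-dimensional subspace and $L$ is any subspace, we denote by $[E,L]$
the factor by which $P_L$ multiplies $m$-volumes in $E$. The next
theorem is an additive counterpart, for intrinsic volumes, of the
results of Ball and of Bollob\'as and Thomason.

\begin{theorem}\label{thm:cover}
If $1\le m\le n-1$, $L_1,\ldots,L_N$ are subspaces of $\RR^n$, and
$c_1,\ldots,c_N\ge0$ satisfy
\begin{equation}\label{eq:frame}
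\sum_{j=1}^Nc_j\cdot[E,L_j]^2\ge1\quad
\textup{for all $m$-dimensional subspaces }E,
\end{equation}
then every nonempty compact convex set $K\subseteq\RR^n$ satisfies
\begin{equation}\label{eq:cover}
V_m(K)\le\sum_{j=1}^Nc_j\cdot V_m(P_{L_j}K).
\end{equation}
Moreover, if $L_j=\RR^{J_j}$ for all $j$, then
equation~\eqref{eq:cover} holds for all $K$ if and only if
\begin{equation}\label{eq:cover-condition}
\sum_{j:\,J_j\supseteq I}c_j\ge1\quad
\textup{for all }I\subseteq[n]\textup{ with }|I|=m.
\end{equation}
\end{theorem}

Our argument, like that of~\cite[Sections~3 and~4]{LW09}, has two
steps. One first rescales the vectors by free positive parameters and
writes an exact identity with one term for each replaced vector. One
then uses convexity to bound every coefficient of the identity by $1$.
In~\cite{LW09} the identity comes from the multilinearity of the
determinant. Here it comes from homogeneity alone, which allows us to
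apply it to mixed volumes. The convexity that we need is that of
shadow systems, due to Rogers and Shephard~\cite{RS58,Shephard64}. For
Theorem~\ref{thm:cover} we combine a different determinant identity
with the representation of mixed volumes by gradient maps, due to
Gromov~\cite{Gromov90} and Alesker, Dar and Milman~\cite{ADM99}.

Section~\ref{sec:notation} fixes notation and collects standard facts.
Section~\ref{sec:identities} develops the identity and bounds its
coefficients. We prove Theorems~\ref{thm:intrinsic}
and~\ref{thm:mixed} in Section~\ref{sec:simplex}, and
Theorem~\ref{thm:cover} in Section~\ref{sec:cover}.
Section~\ref{sec:final} lists remaining questions, and the appendix
contains the proofs of two known propositions.

\section{Notation, Definitions, and Standard Propositions}
\label{sec:notation}
We work in $\RR^n$ with its standard inner product and basis
$e_1,\ldots,e_n$. A \emph{convex body} is a nonempty compact convex
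set, possibly without interior points, and $h_K$ is its support
function. A \emph{coordinate box} is a product of $n$ compact
intervals, some of which may be points. We denote the unit ball by
$B$, the $k$-dimensional volume by $\vol_k$, and the volume of the
$k$-dimensional unit ball by $\kappa_k$. By convention $\kappa_0=1$,
and $\vol_0$ of a point is $1$.

\subsection{Subspaces and Contents}
We denote by $G(n,m)$ the set of $m$-dimensional subspaces of $\RR^n$.
The \emph{content} of $w_1,\ldots,w_m\in\RR^n$ is
$$M_m(w_1,\ldots,w_m)=
\Big[\det\big(\langle w_i,w_j\rangle\big)_{i,j=1}^m\Big]^{1/2}.$$
If $w_1,\ldots,w_m$ is an orthonormal basis of $E$, then
$[E,L]=M_m(P_Lw_1,\ldots,P_Lw_m)$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:binet}
[E,\RR^J]^2=\sum_{I\subseteq J,\ |I|=m}[E,\RR^I]^2,
\quad\textup{and in particular}\quad\sum_{|I|=m}[E,\RR^I]^2=1.
\end{equation}
For a unit vector $u$, the Gram matrix of the vectors $P_{u^\perp}w_j$
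is the identity minus a matrix of rank at most one and trace
$\|P_Eu\|^2$. Thus
\begin{equation}\label{eq:hyperplane}
[E,u^\perp]^2=1-\|P_Eu\|^2.
\end{equation}

\subsection{Mixed and Intrinsic Volumes}
The facts in this subsection can be found
in~\cite[Chapters~4, 5 and~7]{Schneider14}. The mixed volume
$V(K_1,\ldots,K_n)$ is symmetric, continuous, monotone, Minkowski
linear in each argument, and invariant under volume preserving linear
maps. We write $K[m]$ for $m$ copies of $K$, and $V^E$ for the mixed
volume in a subspace $E$. We have
\begin{equation}\label{eq:minkowski-polynomial}
\vol_n(C+tK)=\sum_{m=0}^n\binom nm\,t^m\,V(K[m],C[n-m])
\quad\textup{for }t\ge0.
\end{equation}
The following projection formula is~\cite[Theorem~5.3.1]{Schneider14}.

\begin{proposition}\label{prop:projection}
If $E\in G(n,m)$, $\bK$ is an $m$-tuple of convex bodies in $E$, and
$\bC$ is an $(n-m)$-tuple of convex bodies in $\RR^n$, then
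$$\binom nm\cdot V(\bK,\bC)=V^E(\bK)\cdot V^{E^\perp}(P_{E^\perp}\bC).$$
\end{proposition}

In particular, if $Q$ is a unit cube in $E^\perp$, then exchanging the
roles of $E$ and $E^\perp$ gives
\begin{equation}\label{eq:cube}
\binom nm\cdot V(\bK,Q[n-m])=V^E(P_E\bK)
\quad\textup{for every $m$-tuple $\bK$ in }\RR^n.
\end{equation}

The $m$-th \emph{intrinsic volume} is defined by
\begin{equation}\label{eq:def-intrinsic}
\kappa_{n-m}\cdot V_m(K)=\binom nm\cdot V(K[m],B[n-m]).
\end{equation}
It does not depend on the ambient space, and it equals $\vol_m(K)$
when $\dim K\le m$. For a coordinate box with side lengths
$a_1,\ldots,a_n$ it equals $\sum_{|I|=m}\prod_{i\in I}a_i$. Kubota's
formula states that, for a constant $c_{n,m}>0$ and the invariant
probability measure on $G(n,m)$,
\begin{equation}\label{eq:kubota}
V_m(K)=c_{n,m}\int_{G(n,m)}\vol_m(P_EK)\,dE.
\end{equation}

If $K$ has interior points and $S_K$ is its surface area measure, then
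$2V_{n-1}(K)$ is the total mass of $S_K$. Moreover, for every convex
body $Z$,
\begin{equation}\label{eq:minkowski-first}
V(K[n-1],Z)=\frac1n\int h_Z\,dS_K
\quad\textup{and}\quad
V(K[n-1],Z)^n\ge\vol_n(K)^{n-1}\vol_n(Z).
\end{equation}
The second relation is Minkowski's first inequality.

\subsection{Convexity under Perturbations of Rank One}
The next proposition is a case of Shephard's theorem on shadow
systems~\cite{Shephard64}. We recall its proof in
Appendix~\ref{app:shadow}.

\begin{proposition}\label{prop:shadow}
If $A$ is a linear map of $\RR^n$, $a,u\in\RR^n$, and
$A_tx=Ax+t\langle x,a\rangle u$, then $t\mapsto V(A_t\bK,\bC)$ is
convex on $\RR$ for all tuples $\bK$ and $\bC$ of convex bodies of
total length $n$.
\end{proposition}

By equation~\eqref{eq:cube}, the function $t\mapsto\vol_m(P_EA_tK)$ is
convex as well, for every $E\in G(n,m)$. For sections we use
Busemann's theorem~\cite{Busemann49}.

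\begin{proposition}\label{prop:busemann}
If $W$ is a Euclidean space of dimension $s+1$ and $K=-K$ is a convex
body with interior points in $W$, then the function
$z\mapsto\|z\|/\vol_s(K\cap z^\perp)$, extended by $0$ at the origin,
is a norm on $W$.
\end{proposition}

\section{Identities for Homogeneous Functions}\label{sec:identities}
In this section $\beta=(\beta_1,\ldots,\beta_n)\in[0,\infty)^n$ is a
vector of scaling parameters. We denote by $\beta^{i,t}$ the vector
obtained from $\beta$ by multiplying its $i$-th coordinate by $t$. We
denote by $\one_J$ the indicator vector of $J\subseteq[n]$, and set
$\one=\one_{[n]}$.

\subsection{The Identity for Determinants}
Let $n=m+1$ and $v_1,\ldots,v_n\in\RR^m$, and consider
$$f(\beta)=\det\big((\beta_1v_1,1),\ldots,(\beta_nv_n,1)\big).$$
This is $m!$ times the signed volume of the simplex with vertices
$\beta_iv_i$. Expanding along the last row, we obtain
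\begin{equation}\label{eq:det-identity}
f(\beta)=\sum_{i=1}^nf(\beta^{i,0}).
\end{equation}
This is the determinant identity of~\cite[Proposition~2.1]{LW09},
applied to the vector $(0,1)$. It can also be derived from two
properties of $f$: it is homogeneous of degree $m$, and it is affine
in each $\beta_i$. We keep the first property and weaken the second.

\begin{definition}\label{def:admissible}
A function $f:[0,\infty)^n\to\RR$ is \emph{admissible of degree $m$}
if it is continuous, it is convex in each variable separately, and
$f(\lambda\beta)=\lambda^mf(\beta)$ for all $\lambda>0$.
\end{definition}

\subsection{The Identity for Admissible Functions}
Assume that $f$ is admissible of degree $m$ and differentiable at
$\beta\in(0,\infty)^n$. Euler's relation states that
\begin{equation}\label{eq:euler}
\sum_{i=1}^n\beta_i\cdot\partial_if(\beta)=m\cdot f(\beta).
\end{equation}
If the values $f(\beta^{i,0})$ are positive, we can rewrite it as
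\begin{equation}\label{eq:identity}
(n-m)\cdot f(\beta)=\sum_{i=1}^nQ_i\cdot f(\beta^{i,0}),
\quad\textup{where}\quad
Q_i=\frac{f(\beta)-\beta_i\cdot\partial_if(\beta)}{f(\beta^{i,0})}.
\end{equation}
The numerator of $Q_i$ is the value at $t=0$ of the tangent line to
the convex function $t\mapsto f(\beta^{i,t})$ at $t=1$. Therefore
$Q_i\le1$. The next lemma removes the assumptions of differentiability
and positivity, and records what equality implies.

\begin{lemma}\label{lemma:simplex}
If $f$ is admissible of degree $m$ and $\beta\in[0,\infty)^n$, then
\begin{equation}\label{eq:simplex}
(n-m)\cdot f(\beta)\le\sum_{i=1}^nf(\beta^{i,0}).
\end{equation}
If equality holds, then $t\mapsto f(\beta^{i,t})$ is affine on $[0,1]$
for every $1\le i\le n$.
\end{lemma}

\begin{proof}
For $0\le t<1$ we define the slopes
$$q_i(t)=\frac{f(\beta)-f(\beta^{i,t})}{1-t},$$
which are nondecreasing in $t$ by convexity. We claim that
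\begin{equation}\label{eq:slopes}
\sum_{i=1}^nq_i(t)\le m\cdot f(\beta)\quad\textup{for all }0\le t<1.
\end{equation}
If $\beta\in(0,\infty)^n$ and $f$ is differentiable at $\beta$, then
$q_i(t)\le\beta_i\cdot\partial_if(\beta)$, and the claim follows from
equation~\eqref{eq:euler}.

For general $f$ we average over rescalings. Let $0<\epsilon<1$, let
$\rho_\epsilon$ be a smooth probability density supported in
$[1-\epsilon,1+\epsilon]^n$, and set
$$f_\epsilon(\beta)=\int f(\tau_1\beta_1,\ldots,\tau_n\beta_n)\,
\rho_\epsilon(\tau)\,d\tau.$$
The function $f_\epsilon$ is admissible of degree $m$. The
substitution $\tau_i'=\tau_i\beta_i$ shows that it is smooth on
$(0,\infty)^n$, so it satisfies equation~\eqref{eq:slopes} there.
Since $f_\epsilon\to f$ pointwise as $\epsilon\to0$, the same is true
of $f$. By continuity, the claim holds on all of $[0,\infty)^n$.

The case $t=0$ of equation~\eqref{eq:slopes} is
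equation~\eqref{eq:simplex}. If equality holds in this case, then
$\sum_iq_i(t)\le\sum_iq_i(0)$ for all $0\le t<1$. Since
$q_i(t)\ge q_i(0)$ for each $i$, every $q_i$ is constant. This means
that $t\mapsto f(\beta^{i,t})$ is affine on $[0,1]$.
\end{proof}

\subsection{Iteration of the Inequality}
Lemma~\ref{lemma:simplex} can be applied again to each term on the
right-hand side of equation~\eqref{eq:simplex}.

\begin{lemma}\label{lemma:chain}
If $1\le m\le n-1$, $f$ is admissible of degree $m$, and
$$\Sigma_s=\binom{n-m}{s-m}^{-1}\sum_{|J|=s}f(\one_J)
\quad\textup{for }m\le s\le n,$$
then $f(\one)=\Sigma_n\le\Sigma_{n-1}\le\cdots\le\Sigma_m
=\sum_{|I|=m}f(\one_I)$.
\end{lemma}

\begin{proof}
Let $m\le s\le n-1$ and $|J'|=s+1$. We apply
equation~\eqref{eq:simplex} with $\beta=\one_{J'}$. The $n-s-1$ terms
with $i\notin J'$ are equal to $f(\one_{J'})$, so
$$(s+1-m)\cdot f(\one_{J'})\le\sum_{i\in J'}f(\one_{J'\setminus\{i\}}).$$
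Every set of size $s$ is contained in $n-s$ sets of size $s+1$.
Summing over $J'$ thus gives
$$(s+1-m)\sum_{|J'|=s+1}f(\one_{J'})\le(n-s)\sum_{|J|=s}f(\one_J).$$
Since $(s+1-m)\binom{n-m}{s+1-m}=(n-s)\binom{n-m}{s-m}$, this is the
inequality $\Sigma_{s+1}\le\Sigma_s$.
\end{proof}

\section{Simplex Inequalities for Mixed and Intrinsic Volumes}
\label{sec:simplex}
We prove Theorem~\ref{thm:mixed} in Subsection~\ref{sub:mixed} and
Theorem~\ref{thm:intrinsic} in Subsection~\ref{sub:intrinsic}. We
derive the Pythagorean inequalities in Subsection~\ref{sub:pyth}. The
diagonal map with entries $\beta_1,\ldots,\beta_n$ is denoted by
$D_\beta$.

\subsection{The Proof of Theorem~\ref{thm:mixed}}\label{sub:mixed}
We set
\begin{equation}\label{eq:def-f}
f(\beta)=V(D_\beta\bK,\bC).
\end{equation}
This function is continuous, and it is homogeneous of degree $m$
because $\bK$ has $m$ entries. Changing $\beta_i$ adds to $D_\beta$ a
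multiple of the map $x\mapsto\langle x,e_i\rangle e_i$, so $f$ is
convex in $\beta_i$ by Proposition~\ref{prop:shadow}. Thus $f$ is
admissible of degree $m$, and $f(\one_J)=V(P_J\bK,\bC)$.

Equation~\eqref{eq:mixed-simplex} is now Lemma~\ref{lemma:simplex}
with $\beta=\one$. Lemma~\ref{lemma:chain} gives
$$V(\bK,\bC)\le\sum_{|I|=m}V(P_I\bK,\bC),$$
and applying Proposition~\ref{prop:projection} to each term gives
equation~\eqref{eq:laplace}. \qed

\begin{remark}
Equations~\eqref{eq:laplace} and~\eqref{eq:minkowski-polynomial} imply
that all convex bodies $K$ and $C$ satisfy
$$\vol_n(K+C)\le\sum_{I\subseteq[n]}
\vol_{|I|}(P_IK)\cdot\vol_{n-|I|}(P_{I^c}C).$$
Equality is known to hold, in each degree separately, when $K$ and
$-C$ are anti-blocking bodies~\cite{CFS17,ASS23}. The right-hand side
of equation~\eqref{eq:laplace} does not change when $\bC$ is replaced
by $-\bC$. We therefore recover the inequality
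$V(K[m],C[n-m])\le V(K[m],-C[n-m])$ that Artstein-Avidan, Sadovsky and
Sanyal~\cite{ASS23} proved for anti-blocking $K$ and $C$.
\end{remark}

\subsection{The Proof of Theorem~\ref{thm:intrinsic}}
\label{sub:intrinsic}
The inequality will follow at once from Lemma~\ref{lemma:chain}, so the
work lies in the equality cases. We first treat the case $n=m+1$, and
then reduce the general case to it by projection.

For a unit vector $e$ we set
$$T_tx=x-(1-t)\langle x,e\rangle e.$$
We say that $K$ \emph{splits along} $e$ if
$K=P_{e^\perp}K+P_{\Sp\{e\}}K$, or equivalently if
\begin{equation}\label{eq:split}
h_K(y+re)=h_K(y)+h_K(re)\quad
\textup{for all }y\in e^\perp\textup{ and }r\in\RR.
\end{equation}

\subsubsection{\textbf{The Case of $\mathbf{n=m+1}$}}
Here $V_m$ is half of the surface area.

\begin{lemma}\label{lemma:hyper}
If $\dim K=n=m+1$ and $t\mapsto V_m(T_tK)$ is affine on $[0,1]$, then
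$K$ splits along $e$.
\end{lemma}

\begin{proof}
For $t>0$, the map $T_t$ multiplies the area element with unit normal
$u$ by $t\cdot\|T_t^{-1}u\|$. Hence
$$2\,V_m(T_tK)=\int
\sqrt{\langle u,e\rangle^2+t^2\,\|P_{e^\perp}u\|^2}\ dS_K(u).$$
The integrand is convex in $t$, and it is strictly convex unless
$u=\pm e$ or $u\in e^\perp$. Since the integral is affine, $S_K$ is
concentrated on these directions.

The body $Z=P_{e^\perp}K+P_{\Sp\{e\}}K$ contains $K$, and $h_Z=h_K$ at
$\pm e$ and on $e^\perp$. The first relation in
equation~\eqref{eq:minkowski-first} thus gives
$V(K[n-1],Z)=\vol_n(K)$, and the second gives
$\vol_n(Z)\le\vol_n(K)$. As $K$ has interior points, $Z=K$.
\end{proof}

\subsubsection{\textbf{Dimensionality Reduction I}}
The hypothesis of Lemma~\ref{lemma:hyper} passes to projections.

\begin{lemma}\label{lemma:reduction1}
If $t\mapsto V_m(T_tK)$ is affine on $[0,1]$ and $W\in G(n,m+1)$
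contains $e$, then $t\mapsto V_m(T_tP_WK)$ is affine on $[0,1]$.
\end{lemma}

\begin{proof}
We fix $0\le t\le1$ and define, for $E\in G(n,m)$,
$$\delta(E)=(1-t)\vol_m(P_ET_0K)+t\vol_m(P_ET_1K)-\vol_m(P_ET_tK).$$
This function is continuous, and it is nonnegative by
Proposition~\ref{prop:shadow}. Its integral vanishes by
equation~\eqref{eq:kubota} and the hypothesis. Thus $\delta(E)=0$ for
every $E$.

Since $e\in W$, the maps $P_W$ and $T_t$ commute. For $E\subseteq W$
we therefore have $P_ET_tK=P_ET_tP_WK$. The lemma follows by applying
Kubota's formula in $W$.
\end{proof}

\subsubsection{\textbf{Dimensionality Reduction II}}
Splitting can be recovered from projections.

\begin{lemma}\label{lemma:reduction2}
If $\dim K\ge m+1$, and $P_WK$ splits along $e$ whenever
$W\in G(n,m+1)$ contains $e$ and $\dim P_WK=m+1$, then $K$ splits
along $e$.
\end{lemma}

\begin{proof}
Let $Y$ be the subspace of all vectors orthogonal to the affine hull
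of $K$, so that $\dim Y\le n-m-1$. If $e\in Y$, then $K$ lies in a
hyperplane orthogonal to $e$, and it splits along $e$. We thus assume
that $e\notin Y$.

The subspace $Y'=P_{e^\perp}Y$ has codimension at least $m$ in
$e^\perp$. Given $y\in e^\perp\setminus Y'$, we can therefore choose
an $m$-dimensional subspace $U\subseteq e^\perp$ with $y\in U$ and
$U\cap Y'=\{0\}$. Let $W=U+\Sp\{e\}$. If $x\in W\cap Y$, then
$P_{e^\perp}x\in U\cap Y'$, so $x$ is a multiple of $e$, and hence
$x=0$. It follows that $K$ has positive width in every direction of
$W$, that is, $\dim P_WK=m+1$.

By hypothesis $P_WK$ splits along $e$. Since $h_K=h_{P_WK}$ on $W$,
equation~\eqref{eq:split} holds for this $y$ and all $r$. The set
$e^\perp\setminus Y'$ is dense in $e^\perp$, so
equation~\eqref{eq:split} holds for all $y$ by continuity.
\end{proof}

\subsubsection{\textbf{Conclusion of Theorem~\ref{thm:intrinsic}}}
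By equation~\eqref{eq:def-intrinsic}, the function
$f(\beta)=V_m(D_\beta K)$ is a positive multiple of a function of the
form~\eqref{eq:def-f}. It is therefore admissible of degree $m$, and
equation~\eqref{eq:intrinsic} is the inequality $\Sigma_n\le\Sigma_s$
of Lemma~\ref{lemma:chain}.

In each of the three listed cases we have
$$V_m(P_JK)=\sum_{I\subseteq J,\ |I|=m}\vol_m(P_IK)
\quad\textup{for all }J\subseteq[n].$$
Every $I$ is contained in $\binom{n-m}{s-m}$ sets $J$ of size $s$, so
equality holds in equation~\eqref{eq:intrinsic}.

Conversely, assume that equality holds and that $\dim K\ge m$.
Lemma~\ref{lemma:chain} shows that $\Sigma_n=\Sigma_{n-1}$, so
equality holds in equation~\eqref{eq:conjecture}.

Suppose first that $K$ lies in a translate of $E\in G(n,m)$. Then
$V_m(K)>0$ and $V_m(P_{e_i^\perp}K)=[E,e_i^\perp]\cdot V_m(K)$. Using
equation~\eqref{eq:hyperplane}, we obtain
$$\sum_{i=1}^n[E,e_i^\perp]=n-m=\sum_{i=1}^n[E,e_i^\perp]^2.$$
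The numbers $[E,e_i^\perp]$ lie in $[0,1]$, so each of them is $0$ or
$1$. Thus each $e_i$ belongs to $E$ or to $E^\perp$, and $E$ is a
coordinate subspace.

Suppose next that $\dim K\ge m+1$, and take $e=e_i$ for any $i$. By
Lemma~\ref{lemma:simplex}, the function $t\mapsto V_m(T_tK)$ is affine
on $[0,1]$. Lemma~\ref{lemma:reduction1}, followed by
Lemma~\ref{lemma:hyper} in the space $W$, verifies the hypothesis of
Lemma~\ref{lemma:reduction2}. Hence $K$ splits along every $e_i$.
Applying equation~\eqref{eq:split} to one coordinate at a time gives
$h_K(x)=\sum_ih_K(x_ie_i)$, which is the support function of a
coordinate box. \qed

\subsection{Pythagorean Inequalities for Projections and Sections}
\label{sub:pyth}
We now replace the body on the left-hand side by one of its
projections or sections.

\begin{corollary}\label{cor:pyth}
If $1\le m\le s\le n-1$, $L\in G(n,s)$, and $K$ is a convex body, then
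\begin{equation}\label{eq:pyth}
V_m(P_LK)\le\sum_{|J|=s}[L,\RR^J]\cdot V_m(P_JK)
\le\Big(\sum_{|J|=s}V_m(P_JK)^2\Big)^{1/2}.
\end{equation}
If in addition $K=-K$ and $K$ has interior points, then
\begin{equation}\label{eq:pyth-sections}
\frac1{\vol_s(K\cap L)}\le
\sum_{|J|=s}\frac{[L,\RR^J]}{\vol_s(K\cap\RR^J)}
\le\Big(\sum_{|J|=s}\frac1{\vol_s(K\cap\RR^J)^2}\Big)^{1/2}.
\end{equation}
\end{corollary}

\begin{proof}
In both lines the second inequality follows from
equation~\eqref{eq:binet} and the Cauchy--Schwarz inequality.

Let $Q$ be a unit cube in $L^\perp$. We apply
equation~\eqref{eq:laplace} with $s$ in place of $m$, and with
$\bK=(K[m],B[s-m])$ and $\bC=Q[n-s]$. Set
$c=\kappa_{s-m}/\binom sm$. By equations~\eqref{eq:cube}
and~\eqref{eq:def-intrinsic}, the left-hand side is
$c\cdot V_m(P_LK)$, and the term indexed by $J$ is
$c\cdot V_m(P_JK)\cdot[L^\perp,\RR^{J^c}]$. Complementary minors of an
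orthogonal matrix have equal absolute values, so
$[L^\perp,\RR^{J^c}]=[L,\RR^J]$. This proves
equation~\eqref{eq:pyth}.

For sections, we fix an orthonormal basis $w_1,\ldots,w_s$ of $L$ and
set
$$f(\beta)=\frac{M_s(D_\beta w_1,\ldots,D_\beta w_s)}
{\vol_s(K\cap D_\beta L)},$$
with $f(\beta)=0$ when $\dim D_\beta L<s$. The function
$L'\mapsto\vol_s(K\cap L')$ is continuous and positive on $G(n,s)$, so
$f$ is continuous. It is also homogeneous of degree $s$.

When only $\beta_i$ varies, the vectors $D_\beta w_j$ stay in a fixed
subspace $W$ of dimension $s+1$, and they change by multiples of $e_i$
that are linear in $\beta_i$. Their cross product $z$ in $W$ is
therefore an affine function of $\beta_i$. Since
$f(\beta)=\|z\|/\vol_s(K\cap W\cap z^\perp)$,
Proposition~\ref{prop:busemann} shows that $f$ is convex in $\beta_i$.
Thus $f$ is admissible of degree $s$. For $|J|=s$ we have
$f(\one_J)=[L,\RR^J]/\vol_s(K\cap\RR^J)$, and
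equation~\eqref{eq:pyth-sections} follows from
Lemma~\ref{lemma:chain}.
\end{proof}

\begin{remark}
For $m=s$, equation~\eqref{eq:pyth} would follow from the triangle
inequality if the function $L\mapsto\vol_s(P_LK)$ extended to a
seminorm on $\Lambda^s\RR^n$. Busemann, Ewald and
Shephard~\cite{BES63} showed that such an extension need not exist,
even for $n=4$ and $s=2$. For sections, the corresponding extension
exists when $s=n-1$~\cite{Busemann49} and when $s=2$~\cite{BI12}, so
these cases of equation~\eqref{eq:pyth-sections} were known.
\end{remark}

\section{Gaussian Integrals and Inequalities for Arbitrary Subspaces}
\label{sec:cover}
In this section we prove Theorem~\ref{thm:cover}. We express $V_m(K)$
as a Gaussian integral of minors of the Hessian of $h_K$, and split
the integrand by a determinant identity. We then bound each part by
the intrinsic volume of a projection. The argument does not use
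Section~\ref{sec:simplex}, and it gives a second proof of the
inequality~\eqref{eq:intrinsic}.

\subsection{Notation and Preliminary Propositions}
If $H$ is a positive semidefinite operator on a Euclidean space, we
denote by $\sigma_m(H)$ the coefficient of $t^m$ in
$\det(\mathrm{Id}+tH)$. If $H$ acts on $\RR^n$ and $L$ is a subspace,
we denote by $H_L$ the operator $P_LH$ restricted to $L$.

\begin{proposition}\label{prop:minors}
If $H$ is positive semidefinite on $\RR^n$, with orthonormal
eigenvectors $w_1,\ldots,w_n$ and eigenvalues
$\lambda_1,\ldots,\lambda_n$, and $E_I=\Sp\{w_i:i\in I\}$, then for
every subspace $L$
$$\sigma_m(H_L)=\sum_{|I|=m}[E_I,L]^2\cdot\prod_{i\in I}\lambda_i.$$
\end{proposition}

\begin{proof}
Let $X:\RR^n\to L$ be given by $Xe_i=\sqrt{\lambda_i}\,P_Lw_i$. Then
$H_L=XX^*$ and $\det(\mathrm{Id}+tXX^*)=\det(\mathrm{Id}+tX^*X)$. The
coefficient of $t^m$ on the right is the sum of the principal minors
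of order $m$ of the Gram matrix $X^*X$. These minors are the terms of
the stated sum.
\end{proof}

We call a convex body \emph{smooth} if it is of class $C^2_+$. Its
support function is then $C^2$ away from the origin, and smooth bodies
are dense among all convex
bodies~\cite[Sections~2.5 and~3.4]{Schneider14}. We will use twice the
polar coordinate formula
\begin{equation}\label{eq:polar}
k\,\kappa_k\int_0^\infty r^{k-1}e^{-\pi r^2}\,dr
=\int_{\RR^k}e^{-\pi\|y\|^2}\,dy=1\quad\textup{for }k\ge1.
\end{equation}

\begin{proposition}\label{prop:gaussian}
If $K$ is smooth and $1\le m\le n-1$, then
$$V_m(K)=\int_{\RR^n}\sigma_m\big(\nabla^2h_K(x)\big)\,
e^{-\pi\|x\|^2}\,dx.$$
\end{proposition}

\begin{proof}
At a unit vector, the eigenvalues of $\nabla^2h_K$ are $0$ and the
principal radii of curvature of $K$. The classical formula for
quermassintegrals~\cite[Section~5.3]{Schneider14} therefore reads
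$$\int_{S^{n-1}}\sigma_m\big(\nabla^2h_K(u)\big)\,du
=n\binom{n-1}m V(K[m],B[n-m])=(n-m)\,\kappa_{n-m}\,V_m(K).$$
Since $\sigma_m(\nabla^2h_K)$ is homogeneous of degree $-m$, the
proposition follows from equation~\eqref{eq:polar} with $k=n-m$.
\end{proof}

The last proposition is well known (see, e.g.,
\cite{Gromov90,ADM99}). We prove it in Appendix~\ref{app:mass}.

\begin{proposition}\label{prop:mass}
If $g$ is a convex, Lipschitz, $C^2$ function on a Euclidean space $L$
of dimension $s$, then $y\mapsto\lim_{r\to\infty}g(ry)/r$ is the
support function of a convex body $C_g\subseteq L$, and
$$\int_L\det\nabla^2g(y)\,dy=\vol_s(C_g).$$
\end{proposition}

The definition of $C_g$ shows that $C_{b+tg}=C_b+tC_g$ for any two
such functions $b$ and $g$ and any $t\ge0$.

\subsection{Controlling the Contribution of One Subspace}
We first bound a Gaussian integral on $L$. Estimates of this kind for
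Hessian measures go back to Colesanti~\cite{Colesanti97}, and their
relation to mixed Monge--Amp\`ere measures is studied
in~\cite{CLM22}.

\begin{lemma}\label{lemma:hessian}
If $g$ and $L$ are as in Proposition~\ref{prop:mass} and
$1\le m\le s$, then
$$\int_L\sigma_m\big(\nabla^2g(y)\big)\,e^{-\pi\|y\|^2}\,dy\le V_m(C_g).$$
\end{lemma}

\begin{proof}
We write $B_L=B\cap L$ and fix $0<R<R'$. Let
$\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,R]$, and
equal to $0$ on $[R',\infty)$. The function
$$b(y)=\int_0^{\|y\|}\int_0^r\chi(\tau)\,d\tau\,dr$$
is convex and $C^2$ on $L$, and it equals $\|y\|^2/2$ on $RB_L$. Its
Lipschitz constant is at most $R'$, so $C_b\subseteq R'B_L$.
Proposition~\ref{prop:mass} gives
\begin{equation}\label{eq:polynomials}
\int_L\det\big(\nabla^2b+t\nabla^2g\big)\,dy=\vol_s(C_b+tC_g)
\quad\textup{for all }t\ge0.
\end{equation}

We write the integrand as $\sum_{k=0}^st^kd_k(y)$. The coefficients
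$d_k$ are nonnegative. This follows by simultaneous diagonalization of
the two Hessians when $\nabla^2b$ is positive definite, and by
continuity when it is semidefinite. Each $d_k$ is therefore
integrable, and we may compare the coefficients of $t^m$ in
equation~\eqref{eq:polynomials}. On $RB_L$ we have
$d_m=\sigma_m(\nabla^2g)$. Using
equations~\eqref{eq:minkowski-polynomial} and~\eqref{eq:def-intrinsic}
in $L$ and the monotonicity of mixed volumes, we obtain
$$\int_{RB_L}\sigma_m(\nabla^2g)\,dy\le\int_Ld_m\,dy
=\binom sm V^L(C_g[m],C_b[s-m])
\le\kappa_{s-m}\,(R')^{s-m}\,V_m(C_g).$$
Letting $R'$ decrease to $R$, we may replace $R'$ by $R$ in this
bound.

Finally, $e^{-\pi\|y\|^2}=\int_{\|y\|}^\infty2\pi Re^{-\pi R^2}dR$.
Tonelli's theorem thus gives
$$\int_L\sigma_m(\nabla^2g)\,e^{-\pi\|y\|^2}\,dy\le
V_m(C_g)\int_0^\infty\kappa_{s-m}R^{s-m}\cdot2\pi Re^{-\pi R^2}\,dR.$$
The last integral equals $1$. This is immediate for $s=m$, and for
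$s>m$ it follows from integration by parts and
equation~\eqref{eq:polar}.
\end{proof}

We apply the lemma to the restrictions of $h_K$ to the translates
of~$L$.

\begin{lemma}\label{lemma:subspace}
If $K$ is smooth, $1\le m\le n-1$, and $L$ is any subspace of $\RR^n$,
then
$$\int_{\RR^n}\sigma_m\big((\nabla^2h_K(x))_L\big)\,
e^{-\pi\|x\|^2}\,dx\le V_m(P_LK).$$
\end{lemma}

\begin{proof}
If $\dim L<m$, both sides vanish, and if $L=\RR^n$, they are equal by
Proposition~\ref{prop:gaussian}. Otherwise, for
$z\in L^\perp\setminus\{0\}$ we define $g_z(y)=h_K(y+z)$ on $L$. This
function is convex and Lipschitz. It is $C^2$ because $L+z$ avoids the
origin, and $\nabla^2g_z(y)=(\nabla^2h_K(y+z))_L$. Moreover,
$$\lim_{r\to\infty}\frac{g_z(ry)}r=\lim_{r\to\infty}h_K(y+z/r)=h_K(y)
\quad\textup{for all }y\in L,$$
so $C_{g_z}=P_LK$ for every $z$. Lemma~\ref{lemma:hessian} gives
$$\int_L\sigma_m\big((\nabla^2h_K(y+z))_L\big)\,e^{-\pi\|y\|^2}\,dy
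\le V_m(P_LK).$$
We multiply by $e^{-\pi\|z\|^2}$ and integrate over $z\in L^\perp$.
\end{proof}

\subsection{Conclusion of Theorem~\ref{thm:cover}}
Both sides of equation~\eqref{eq:cover} are continuous in $K$, so we
may assume that $K$ is smooth. Let $x\ne0$ and $H=\nabla^2h_K(x)$.
Proposition~\ref{prop:minors} and equation~\eqref{eq:frame} give
$$\sum_{j=1}^Nc_j\cdot\sigma_m(H_{L_j})
=\sum_{|I|=m}\Big(\sum_{j=1}^Nc_j\,[E_I,L_j]^2\Big)\prod_{i\in I}\lambda_i
\ge\sum_{|I|=m}\prod_{i\in I}\lambda_i=\sigma_m(H).$$
We integrate this against $e^{-\pi\|x\|^2}$. The right-hand side
becomes $V_m(K)$ by Proposition~\ref{prop:gaussian}, and the left-hand
side becomes at most $\sum_jc_j\,V_m(P_{L_j}K)$ by
Lemma~\ref{lemma:subspace}. This proves equation~\eqref{eq:cover}.

Now let $L_j=\RR^{J_j}$ for all $j$. By equation~\eqref{eq:binet},
$$\sum_{j=1}^Nc_j\,[E,\RR^{J_j}]^2
=\sum_{|I|=m}[E,\RR^I]^2\sum_{j:\,J_j\supseteq I}c_j.$$
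Thus equation~\eqref{eq:cover-condition} implies
equation~\eqref{eq:frame}, and hence equation~\eqref{eq:cover}.
Conversely, if $K$ is the unit cube of $\RR^I$ with $|I|=m$, then
equation~\eqref{eq:cover} is exactly the inequality in
equation~\eqref{eq:cover-condition}. \qed

\begin{remark}
Suppose that unit vectors $u_j$ and weights $c_j\ge0$ satisfy
$\sum_jc_j\,u_j\otimes u_j=\mathrm{Id}$, as in~\cite{Ball91}.
Equation~\eqref{eq:hyperplane} gives
$\sum_jc_j\,[E,u_j^\perp]^2=n-m$ for all $E\in G(n,m)$.
Theorem~\ref{thm:cover} therefore extends the conjecture of Campi and
Gronchi to every decomposition of the identity:
$$V_m(K)\le\frac1{n-m}\sum_jc_j\cdot V_m\big(P_{u_j^\perp}K\big).$$
\end{remark}

\section{Conclusions and Further Directions}\label{sec:final}
Theorem~\ref{thm:cover} describes all linear upper bounds for $V_m(K)$
by nonnegative combinations of the $m$-th intrinsic volumes of its
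coordinate projections. We end with some related questions that we
have not answered.

\subsection*{Optimal weights for general subspaces}
Testing equation~\eqref{eq:cover} on $m$-dimensional bodies gives the
necessary condition $\sum_jc_j\,[E,L_j]\ge1$ for all $E\in G(n,m)$.
This condition is equivalent to equation~\eqref{eq:frame} for
coordinate subspaces, but is weaker in general. It remains to describe
the valid weights for an arbitrary family.

\subsection*{Covers for mixed volumes}
Suppose that the weights of a family of coordinate subspaces give
equality in equation~\eqref{eq:cover-condition} for every $I$. We ask
whether $V(\bK,\bC)\le\sum_jc_j\,V(P_{J_j}\bK,\bC)$ for all tuples
$\bK$ and $\bC$. Lemma~\ref{lemma:chain} gives this when the weights
depend only on the sizes of the sets, and all sets are allowed.

\subsection*{Equality and stability for the Laplace inequality}
Lemma~\ref{lemma:simplex} gives a necessary condition for equality in
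Theorem~\ref{thm:mixed}, but we have turned it into a geometric
description only for intrinsic volumes. We also do not know the best
way to bound the distance of $K$ from a coordinate box by the deficit
in equation~\eqref{eq:conjecture}.

\appendix
\section{}

\subsection{Proof of Proposition~\ref{prop:shadow}}\label{app:shadow}
We lift the bodies to $\RR^{n+1}$ by setting
$$\tilde K_j=\{(Ax,\langle x,a\rangle):x\in K_j\}
\quad\textup{and}\quad\tilde C_j=C_j\times\{0\}.$$
The shear $\Phi_t(y,r)=(y+tru,r)$ preserves volume and maps
$w_t=(-tu,1)$ to $e_{n+1}$. The projections of $\Phi_t\tilde K_j$ and
$\Phi_t\tilde C_j$ onto $\RR^n$ are $A_tK_j$ and $C_j$.
Proposition~\ref{prop:projection}, applied in $\RR^{n+1}$ to the
segment $[0,e_{n+1}]$, thus gives
$$V(A_t\bK,\bC)
=(n+1)\,V\big([0,e_{n+1}],\Phi_t\tilde\bK,\Phi_t\tilde\bC\big)
=(n+1)\,V\big([0,w_t],\tilde\bK,\tilde\bC\big).$$
The vector $w_t$ is affine in $t$, and for $0\le\lambda\le1$ we have
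$$[0,(1-\lambda)w+\lambda w']\subseteq(1-\lambda)[0,w]+\lambda[0,w'].$$
Convexity follows from the monotonicity and Minkowski linearity of
mixed volumes. \qed

\subsection{Proof of Proposition~\ref{prop:mass}}\label{app:mass}
The quotients $(g(ry)-g(0))/r$ are nondecreasing in $r>0$, and they
are convex and uniformly Lipschitz in $y$. They therefore converge,
uniformly on the unit sphere, to a finite sublinear function. This
limit is the support function of a convex body $C_g$.

For $x,y\in L$, convexity gives
$$\langle\nabla g(x),y\rangle\le
\lim_{r\to\infty}\frac{g(x+ry)-g(x)}r=h_{C_g}(y),$$
so $\nabla g(L)\subseteq C_g$. If $p$ is an interior point of $C_g$,
then $h_{C_g}(y)-\langle p,y\rangle>0$ on the unit sphere. The
function $g(y)-\langle p,y\rangle$ then tends to infinity with
$\|y\|$ and attains its minimum, so $p\in\nabla g(L)$. Hence
$\vol_s(\nabla g(L))=\vol_s(C_g)$.

The fiber of $\nabla g$ over $p$ is the set of minimizers of
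$g(y)-\langle p,y\rangle$, and is therefore convex. If it contains a
point where $\det\nabla^2g>0$, then that point is isolated in the
fiber, and the fiber is a single point. By Sard's theorem this applies
to almost every $p\in\nabla g(L)$. The area formula now gives
$\int_L\det\nabla^2g=\vol_s(C_g)$. \qed

\end{document}
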